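# Threshold for Complete Synchronization of Two Coupled Electronic Neurons under Arbitrary Common Input

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strong an electrical synapse must be to synchronize two four-dimensional Hindmarsh–Rose electronic neurons (ENs) from every initial state and under every synaptic input that they share. For the circuit parameters of Pinto *et al.*, the critical conductance satisfies $1.375\le G_c\le1.40$ in model units. For $G\ge1.40$ all differences between the neurons decay exponentially. For $G\le1.375$ a smooth periodic input sustains a solution in which the neurons never synchronize. For the fast subsystem we obtain the threshold exactly, as the root $G_*\approx1.381$ of an elementary equation. No constant quadratic Lyapunov function of the differences works globally below $G=3/2$, even without input, so the sufficient condition is beyond the reach of that standard method. All results are analytical.

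## I. Introduction

Synchronization of nonlinear oscillators is usually observed along a few trajectories, with the oscillators cut off from their surroundings. Neurons in a working circuit start from uncontrolled states and receive currents from other cells. It is therefore useful to know when a synapse guarantees synchrony whatever the rest of the circuit does.

Following experiments on lobster stomatogastric neurons [1], Pinto *et al.* [2] built analog ENs based on a four-dimensional extension of the Hindmarsh–Rose (HR) model [3]. They observed that strong electrical coupling synchronizes both bursts and spikes, even when the oscillations are chaotic. They also connected an EN to a living cell.

For the three-dimensional HR model, Lyapunov functions give sufficient conditions for global synchronization [4–9]. The bound of Oud and Tyukin [4] requires $G>10.75$ for a pair with the classical parameters. The best value obtainable from a constant quadratic form is $3/2$ (Sec. V D), and we know of no published global criterion below it.

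Here we pass that value for both the three- and four-dimensional models. We also prove a converse: when common input is allowed, our condition for the ENs cannot be lowered by 2%.

## II. The Electronic Neuron Model

Neuron $i=1,2$ obeys

$$
\begin{aligned}
\dot x_i&=ay_i+bx_i^2-cx_i^3-dz_i+I+I_i^{\rm syn},\\
\dot y_i&=e-fx_i^2-y_i-gw_i,\\
\dot z_i&=\mu\,(-z_i+S(x_i+h)),\\
\dot w_i&=\nu\,(-kw_i+r(y_i+l)).
\end{aligned}\tag{1}
$$

Here $x_i$ is the membrane voltage, $y_i$ is a fast current, and $z_i,w_i$ are slow variables. Unless stated otherwise we use the circuit values of [2]:

$$
\begin{gathered}
a=c=1,\quad b=3,\quad d=0.99,\quad f=5.0128,\quad g=0.0278,\\
\mu=0.00215,\quad S=3.966,\quad \nu=0.0009,\quad k=0.9573,\quad r=3.
\end{gathered}
$$

The constants $I,e,h,l$ are arbitrary. The three-dimensional model has $g=0$ and omits $w_i$. The *fast subsystem* has $z_1=z_2$ and $w_1=w_2$ held constant.

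## III. Synaptic Connections

We take

$$
I_i^{\rm syn}=G(x_j-x_i)+U(t)-\Gamma(t)x_i,\qquad j\ne i. \tag{2}
$$

The first term is the electrical synapse. The *drive* $(U,\Gamma)$ is any pair of bounded measurable functions with $\Gamma\ge0$. It represents injected currents and any electrical, excitatory or inhibitory synapses from other cells that act equally on both ENs. The isolated pair of [2] has $U=\Gamma=0$.

For $G\ge0$ solutions are ultimately bounded, by the semi-passivity argument of [4,6]. Indeed, for $0<\delta<4c/f^2$ the derivative of

$$
\frac12\sum_i\Big(x_i^2+\delta y_i^2+\frac{d z_i^2}{\mu S}+\frac{\delta g w_i^2}{\nu r}\Big)
$$

is at most a negative definite quadratic form in $(x_i^2,y_i,z_i,w_i)$ plus terms of lower order.

Let $\Delta=(\xi,\eta,\zeta,\omega)$ be the state of neuron 1 minus that of neuron 2. We say that the pair *synchronizes under every drive* if

$$
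|\Delta(t)|\le M\exp(-\lambda t)\,|\Delta(0)|,\qquad t\ge0, \tag{3}
$$

with $M,\lambda>0$ independent of the drive and of the initial state. The critical conductance $G_c$ is the infimum of the values of $G$ with this property.

## IV. Reduction to a Differential Inequality

### A. The Transposed Difference Equations

Put $K=2G$, $m=(x_1+x_2)/2$ and $\gamma=\Gamma+c\xi^2/4\ge0$. Subtracting the two copies of (1) gives, with no approximation, $\dot\Delta=J(t)\Delta$, where

$$
J=\begin{pmatrix}
2bm-3cm^2-K-\gamma&a&-d&0\\
-2fm&-1&0&-g\\
\mu S&0&-\mu&0\\
0&\nu r&0&-\nu k
\end{pmatrix}. \tag{4}
$$

The transpose of the transition matrix on $[0,t_1]$ is the transition matrix of $\dot Y=J(t_1-t)^{T}Y$. In the variables $(p,q,\sigma,\rho)=(Y_1,\,Y_2/a,\,-\mu SY_3,\,-\nu rY_4/a)$ this system is

$$
\dot p=(2bm-3cm^2-K-\gamma)p-2afmq-\sigma, \tag{5}
$$

$$
\dot q=p-q-\rho,\qquad \dot\sigma=\mu(dSp-\sigma),\qquad \dot\rho=\nu(grq-k\rho). \tag{6}
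$$

For the fast subsystem, set $\sigma=\rho=0$ and omit their equations.

The unknown functions $m,\gamma$ now occur in one equation only. Multiplying (5) by $p$ and completing the square in $mp$ gives

$$
p\dot p\le Q(p,q)-\sigma p,\qquad Q(p,q)=\frac{(bp-afq)^2}{3c}-Kp^2. \tag{7}
$$

For the circuit values,

$$
Q=(3-K)p^2-10.0256\,pq+(8.37605\ldots)\,q^2.
$$

A matrix and its transpose have the same norm, so we have proved the following.

**Lemma 1.** *If the absolutely continuous solutions of (6)–(7) decay exponentially with uniform constants, the pair synchronizes under every drive.*

### B. The Extremal Half Cycle

Consider the case of equality in the fast subsystem:

$$
p\dot p=Q(p,q),\qquad \dot q=p-q,\qquad p>0. \tag{8}
$$

In this subsection $Q$ may be any quadratic form with a positive $q^2$ coefficient. The slope $s=q/p$ satisfies

$$
\dot s=R(s):=1-s-sQ(1,s),\qquad \frac{d\ln p}{dt}=Q(1,s).
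$$

Suppose $R>0$ on $(-\infty,1]$. Then $s$ runs from $-\infty$ to $1$ in a finite time $T_1$, and $q$ increases throughout. Since $d\ln|q|/ds=(1-s)/(sR)=O(|s|^{-3})$, the orbit starts from $p=0$ at a finite negative value of $q$. We scale this value to $-1$.

The orbit ends at $p=q=\Lambda$, where

$$
\ln\Lambda=\lim_{L\to\infty}\Big[\int_{-L}^1\frac{Q(1,s)}{R(s)}\,ds-\ln L\Big]
=\mathrm{PV}\!\int_{-\infty}^1\frac{1-s}{sR(s)}\,ds. \tag{9}
$$

Thus $\Lambda$ is the gain in $|q|$ over one half cycle.

In the cases evaluated below, $R=(1-\kappa s)(1-us+vs^2)$ with $0<\kappa<1$ and $v>\max(u/2,u^2/4)$. Define

$$
\alpha=\frac{\kappa(1-\kappa)}{\kappa^2-u\kappa+v},\qquad
\Omega=\sqrt{v-u^2/4},\qquad
\Theta=\frac1\Omega\Big(\pi-\arctan\frac{\Omega}{v-u/2}\Big).
$$

Partial fractions give

$$
\ln\Lambda=\alpha\ln\frac{1-\kappa}{\kappa}-\frac{1+\alpha}{2}\ln\frac{1-u+v}{v}
+\Big(\frac{(1+\alpha)u}{2}-\frac{\alpha v}{\kappa}\Big)\Theta, \tag{10}
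$$

$$
T_1=\frac{\alpha}{1-\kappa}\Big[\ln\frac{\kappa}{1-\kappa}+\frac12\ln\frac{1-u+v}{v}+\Big(\frac v\kappa-\frac u2\Big)\Theta\Big]. \tag{11}
$$

Table 1 evaluates (10) at two couplings and for the comparison form

$$
Q_0=0.244\,p^2-10.025763\,pq+8.348256\,q^2. \tag{12}
$$

| Form | $\kappa$ | $u$ | $v$ | The three terms of (10) | $\ln\Lambda$ |
|---|---|---|---|---|---|
| $Q$, $K=2.76$ | 0.863468 | 0.376532 | 9.700477 | −0.02148, −0.03151, 0.05417 | 0.0012 |
| $Q$, $K=2.77$ | 0.862733 | 0.367267 | 9.708747 | −0.02148, −0.03194, 0.04933 | −0.0041 |
| $Q_0$ | 0.861 | 0.383 | 9.696 | −0.02159, −0.03121, 0.05494 | 0.0021 |

Table 1: Half-cycle gains. The factorization in the last row is exact, and for that row (11) gives $T_1=1.015\ldots$.

### C. Implementation of a Desynchronizing Drive

We call a function *antiperiodic* if it changes sign under $t\mapsto t+T$. The linear system (6) is stable, so an antiperiodic $p$ determines a unique antiperiodic response $(q,\sigma,\rho)$. This response depends continuously, in the uniform norm, on $p\in L^1(0,T)$.

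**Lemma 2.** *Let $p$ be antiperiodic, and positive and $C^1$ on $(0,T]$. As $t\downarrow0$, suppose that $p\to0$ and that $p\dot p$ has a positive limit. Suppose (7) holds strictly on $(0,T]$ and in the limit $t\downarrow0$.*

*Then, for this $K$ and every smaller one, there is a smooth $T$-periodic drive for which (1)–(2) has a $2T$-periodic solution with $x_1(t+T)=x_2(t)$ and $x_1\not\equiv x_2$.*

*Proof.* We first smooth $p$. The strict inequality at $t=0$ implies $q(T)=-q(0)\neq0$. For small $\theta>0$, let $t_\theta$ be the first positive time at which $p=\theta$. Define $\tilde p=p-\theta$ on $[t_\theta,T]$, let $\tilde p$ fall linearly to zero on $[T,T+t_\theta]$, and extend it antiperiodically. As $\theta\to0$, the response to $\tilde p$ converges uniformly to the response to $p$.

The strict inequality survives on both pieces:

- On $[t_\theta,T]$ we have $\tilde p\dot{\tilde p}=p\dot p-\theta\dot p\le p\dot p+O(\theta)$, because $\dot p$ is bounded below.
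- On $[T,T+t_\theta]$ we have $\tilde p\dot{\tilde p}=-L_\theta\tilde p$ with $L_\theta\to\infty$. The right side of (7) is at least $c_1-c_2\tilde p$, with $c_1,c_2>0$ independent of $\theta$.

So for small $\theta$ the Lipschitz function $\tilde p$ satisfies (7) almost everywhere with a uniform positive margin. A sufficiently narrow mollification preserves this. We may therefore assume that $p$ is smooth, has one zero per half period, and satisfies (7) strictly everywhere.

We next find smooth $T$-periodic $m$ and $\gamma>0$ for which (5) holds. Where $p\ne0$, Eq. (5) says

$$
\gamma=2bm-3cm^2-K-\frac{2afmq+\sigma+\dot p}{p}. \tag{13}
$$

The choice $m=(bp-afq)/(3cp)$ gives $\gamma p^2=Q-\sigma p-p\dot p>0$. At a zero of $p$ we have $q\ne0$, so near it the implicit function theorem solves (5) smoothly for $m$ with $\gamma=1$. Join these two choices of $m$ by a $T$-periodic partition of unity. The right side of (13) is concave in $m$, so $\gamma$ stays positive.

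The system (5)–(6) now has the Floquet multiplier $-1$. So does (4), after $m$ and $\gamma$ are reversed in time. Let $\Delta$ be a nonzero antiperiodic solution of $\dot\Delta=J\Delta$. Its component $\xi$ is not identically zero, since otherwise the other components would decay. Scale $\Delta$ so that $c\xi^2/4<\gamma$, and put

$$
x_{1,2}=m\pm\xi/2,\qquad \Gamma=\gamma-c\xi^2/4.
$$

Let $y_i,z_i,w_i$ be the unique $2T$-periodic solutions of the last three equations of (1). By uniqueness their differences are $\eta,\zeta,\omega$.

Choose $U$ so that the sum of the two voltage equations holds. Their difference holds by (4). A shift by $T$ exchanges the neurons, so $U$ is $T$-periodic. For a smaller $K$, add the decrease in $K$ to $\Gamma$ and choose $U$ again. ∎

## V. Synchronization Thresholds

**Theorem 1.** *For two four-dimensional ENs with the circuit values, $1.375\le G_c\le1.40$. More precisely:*

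- *For $G\ge1.40$ the pair synchronizes under every drive. This remains true for $5\le f\le5.0128$ and all positive $d,S,g,r,k,\mu,\nu$ with $dS\le4$ and $gr/k\le0.1$. It also holds for the three-dimensional model.*
- *For $G\le1.375$ some smooth periodic drive sustains a periodic solution with $x_1\not\equiv x_2$.*

The first statement includes the classical HR parameters $f=5$, $d=1$, $S=4$.

**Theorem 2.** *With $Q$ given by (7), the equation $\Lambda=1$ has exactly one root $K_*$ in $[2,3]$, and $2.76<K_*<2.77$. Let $G_*=K_*/2\approx1.381$.*

- *For $G>G_*$ the fast subsystems synchronize under every drive.*
- *For $G<G_*$ some smooth periodic drive sustains a periodic solution of the fast subsystems with $x_1\not\equiv x_2$.*

The Lyapunov functions below are locally Lipschitz and piecewise smooth. Two absolutely continuous functions have equal derivatives almost everywhere on the set where they agree. It is therefore enough to check the derivative of each piece on its closed sector, and to treat $p=0$ separately.

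### A. The Fast Subsystem

We prove Theorem 2. For $2\le K\le3$ we have $R\ge1$ on $s\le0$, and $R\ge1-2s+1.6s^2>0$ on $[0,1]$. The $K$-derivative of the last integrand in (9) is $-(1-s)/R^2$. Hence $\Lambda$ is strictly decreasing in $K$, and Table 1 locates the root.

Let $K>K_*$, and write $Q_*,R_*$ for the functions at $K_*$. Define

$$
N(p,q)=\begin{cases}
|p|\exp\displaystyle\int_s^1\frac{Q_*(1,s')}{R_*(s')}\,ds', & p\ne0,\ s\le1,\\[2mm]
|q|, & \text{otherwise.}
\end{cases}
$$

The pieces agree at $s=1$. They agree at $p=0$ because $\Lambda(K_*)=1$. Thus $N$ is positive definite, homogeneous of degree one and Lipschitz.

For $s\le1$, $N$ is a first integral of (8) with $Q=Q_*$, and $pN_p=N(1-s)/R_*\ge0$. So (7) gives

$$
\dot N\le-(K-K_*)\frac{1-s}{R_*(s)}\,N.
$$

Elsewhere $|q|\ge|p|$, and $\dot N=\operatorname{sgn}(q)(p-q)\le0$.

The form $E=p^2+10.0256\,q^2$ satisfies $\dot E\le2(0.24p^2-1.64q^2)$. This is strictly negative on the cone $|q|\ge|p|/2$, while $N$ decays at a uniform rate on the complementary cone. Hence $N^2+\theta E$ decays exponentially for small $\theta>0$, and Lemma 1 applies.

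Now let $2\le K<K_*$. For small $\theta>0$ the form $Q-\theta(p^2+q^2)$ still has $R>0$ and $\Lambda>1$. Follow its extremal half cycle from $(0,-1)$ until the time $T$ at which $q=1$, and extend it antiperiodically. This function satisfies (7) strictly. Lemma 2 gives the required drive, for this and every smaller $K$. ∎

### B. Results for $G\ge1.40$

It suffices to use (7) with $K=2.8$. Begin with $f=5.0128$, so that

$$
Q(1,s)\le\hat Q(s):=0.2-10.0256\,s+8.3761\,s^2.
$$

On each sector of Table 2 put

$$
W=\tfrac12(Ap^2+2Bpq+Cq^2).
$$

| Range of $s$ | $A$ | $B$ | $C$ | Coefficients of $1,s,s^2,s^3$ in $D$ | $\max D$ (at $s$) |
|---|---|---|---|---|---|
| $s\le-0.5$ | 1.0958 | 0 | 10.7 | 0.2283, −0.2861, −1.5215, 0 | −0.0090 (−0.5) |
| $[-0.5,-0.2]$ | 1.0208 | −0.15 | 10.4 | 0.0546, 0.2799, −0.3231, −1.2564 | −0.0042 (−0.2) |
| $[-0.2,0]$ | 1.01 | −0.205 | 10.12 | −0.0028, 0.1546, 0.4380, −1.7171 | −0.0025 (−0.2) |
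| $[0,0.2]$ | 1.01 | −0.21 | 9.9 | −0.0078, −0.0612, 0.7109, −1.7590 | −0.0057 (0.2) |
| $[0.2,0.5]$ | 1.0208 | −0.25 | 10.03 | −0.0453, −0.0137, 1.0903, −2.0940 | −0.0062 (0.341) |
| $[0.5,0.8]$ | 1.2058 | −0.6 | 10.69 | −0.3156, −1.1658, 5.7853, −5.0257 | −0.0092 (0.648) |
| $[0.8,1.1]$ | 2.2682 | −1.9 | 12.28 | 0.1710, −13.7742, 29.3836, −15.9146 | −0.0233 (0.916) |
| $s\ge1.1$ | 0 | 0 | 10.7 | 1, 10.7, −10.7, 0 | −0.177 (1.1) |

Table 2: The function $W$ and the polynomial $D$ of Eq. (15). The values of $A,B,C$ are exact, and the last two columns are rounded. Each maximum is at an endpoint or at a root of the quadratic $D'$.

At the seven junctions, adjacent rows give the same values of $A+2Bs+Cs^2$, namely

$$
3.7708,\quad1.4968,\quad1.01,\quad1.322,\quad3.2783,\quad7.0874,\quad12.947.
$$

At $p=0$ both outer rows give $W=10.7q^2/2$. So $W$ is continuous and positive definite. On every sector $W_p/p=A+Bs$ is bounded and nonnegative.

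Now include the slow variables by setting

$$
V=W+\frac{\sigma^2}{2\mu dS}+\frac{10.7\,\rho^2}{2\nu gr}.
$$

Because $W_p/p\ge0$, Eqs. (6)–(7) give, for $p\ne0$,

$$
\dot V\le\frac{W_p}{p}Q+W_q(p-q)-\sigma(W_p-p)-\rho(W_q-10.7q)-\frac{\sigma^2}{4}-107\rho^2.
$$

Here we used $dS\le4$ and $gr/k\le0.1$. For any $\theta>0$,

$$
|\sigma(W_p-p)|\le\frac{\sigma^2}{4(1+\theta)}+(1+\theta)(W_p-p)^2,
$$

$$
|\rho(W_q-10.7q)|\le100\rho^2+\frac{(W_q-10.7q)^2}{400}.
$$

Therefore

$$
\dot V\le p^2D(s)+\theta(W_p-p)^2-\frac{\theta\sigma^2}{4(1+\theta)}-7\rho^2, \tag{14}
$$

where

$$
D(s)=(A+Bs)\hat Q(s)+(B+Cs)(1-s)+(A+Bs-1)^2+\frac{(B+(C-10.7)s)^2}{400}. \tag{15}
$$

Table 2 shows that $D<0$ on every closed sector, with a negative leading coefficient on the two unbounded ones. Hence $p^2D\le-c_3(p^2+q^2)$ for some $c_3>0$. For small $\theta$ the right side of (14) is then negative definite.

Almost everywhere on the set where $p=0$, Eq. (6) gives directly

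$$
\dot V\le-10.7q^2-\sigma^2/4-107\rho^2.
$$

Thus $\dot V\le-2\lambda V$ for some $\lambda>0$, and Lemma 1 gives (3).

For $f=5$, replacing $\hat Q$ by $Q(1,s)$ raises $D$ by at most $(A+Bs)(0.0256s-0.0427s^2)$. This is positive only for $0<s<0.6$, where it is below $0.004$ and $D<-0.005$. The proof therefore holds at $f=5$, and between the two values of $f$ because $Q$ is convex in $f$. For the three-dimensional model, omit $\rho$. ∎

### C. Results for $G\le1.375$

By Lemma 2 it suffices to treat $K=2.75$. Comparing (7) with (12),

$$
Q-Q_0\ge0.006p^2+0.000163\,pq+0.0277q^2\ge0.0059p^2+0.027q^2. \tag{16}
$$

The form $Q_0$ has $\Lambda>1$ by Table 1. Let $(p,q_0)$ be its extremal half cycle, stopped at the time $T<1.02$ when $q_0=1$, and extended antiperiodically. Then $|q_0|\le1$ and $p(T)>1$. Also

$$
\int_0^Tp\,dt=2+\int_0^Tq_0\,dt<3.02.
$$

This orbit stays away from the origin. Along it,

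$$
\frac{d}{dt}(p^2+10q_0^2)=2\,(0.244p^2-0.025763\,pq_0-1.651744q_0^2)\le0.5\,(p^2+10q_0^2).
$$

Integrating backward from $T$ gives

$$
p^2+10q_0^2\ge11\exp(-0.51)>6.6. \tag{17}
$$

Let $(q,\sigma,\rho)$ be the antiperiodic response of the full system (6) to $p$. An antiperiodic solution of $\dot\chi=-\beta\chi+\phi$ with $\beta>0$ satisfies

$$
|\chi|\le\frac{1}{1+\exp(-\beta T)}\int_0^T|\phi|\,dt.
$$

For $\beta=\mu$ and $\beta=\nu k$ the prefactor is below $0.501$. Consequently

$$
|\sigma|\le0.501\,\mu dS\,(3.02)<0.013,\qquad |\rho|\le3.9\times10^{-5}\max|q|.
$$

The difference $q-q_0$ obeys $\frac{d}{dt}(q-q_0)=-(q-q_0)-\rho$, so it is bounded by $\max|\rho|$. This gives $|q-q_0|<4\times10^{-5}$ and, on $(0,T]$,

$$
|Q(p,q)-Q(p,q_0)|\le0.0005p+0.0007.
$$

Combine these bounds with $p\dot p=Q_0(p,q_0)$, (16) and (17):

$$
\begin{aligned}
Q(p,q)-\sigma p-p\dot p
&\ge0.0059p^2+0.027q_0^2-0.0135p-0.0007\\
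&\ge0.0032p^2-0.0135p+0.0171\;>\;0.002.
\end{aligned}
$$

Lemma 2 applies, and the proof of Theorem 1 is complete. ∎

### D. Comparison with Quadratic Criteria

Suppose a constant positive definite form $\Delta^TP\Delta$ is nonincreasing along all solutions of the pair without drive. Letting $\Delta\to0$ at fixed $m$ gives $J^TP+PJ\le0$ for all $m$, with $\gamma=0$. Then $H=Y^TP^{-1}Y$ is nonincreasing under (5)–(6).

Taking $|m|$ large forces $pH_p\ge0$ everywhere, so $H$ has no cross terms containing $p$. At $q=\sigma=\rho=0$ and $m=1$ we then have $\dot H=(3-K)pH_p$. Hence $G\ge3/2$.

Conversely, for $G>3/2$ the form

$$
p^2+2fq^2+\frac{\sigma^2}{\mu dS}+\frac{2f\rho^2}{\nu gr}
$$

has a negative definite derivative under (6)–(7). The limit of the constant quadratic method is therefore exactly $3/2$. Theorem 1 passes it for the isolated pair as well as the driven one.

### E. Larger Groups, Living Neurons and Component Errors

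The estimate in Sec. V B uses only the form of (4), so it has three further consequences.

- For $n$ identical ENs coupled all to all with conductance $G$, each pairwise difference obeys (4) with $K=nG$. The group synchronizes under every drive when $nG\ge2.8$.
- For one EN attached by conductance $G$ to a living cell, two responses to the same voltage record differ by a solution of (4) with $K=G$. When $G\ge2.8$ the EN forgets its initial state, whatever the cell does.
- Small component errors add a bounded forcing $F(t)$, of the order of those errors, to the difference equation. For $G\ge1.40$, variation of constants gives $\limsup|\Delta|\le(M/\lambda)\limsup|F|$.

## VI. Discussion

Complete synchronization of the ENs was observed in [2] on recorded trajectories. For $G\ge1.40$ it holds in the model for every initial state, bias current and shared input. That guarantee fails at $G=1.375$. The two bounds also show that the slow variables, which produce the bursting and the chaos, move the threshold by at most 0.02 from its exact fast value $G_*$.

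The mechanism of failure is parametric resonance. The drive of Lemma 2 sweeps the mean voltage once in each half period of the voltage difference. An input that is identical in the two cells can thereby keep them apart.

Earlier work on HR neurons used semi-passivity [4,6], connection graph estimates [5], integral coupling [7] and other Lyapunov criteria [8,9]. Several of those papers treat general graphs, which we do not. We do not claim the quadratic bound $3/2$ as new.

Our tools come from absolute stability theory. The worst-case planar trajectory and its first integral are developed in [10,11], piecewise quadratic Lyapunov functions in [12], and the passage to a transposed inclusion in [13]. The contributions here are the reduction (7), the explicit threshold (9)–(10), the two-sided control of the slow variables, and the construction of exact asynchronous solutions of the nonlinear equations.

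Two questions remain open.

- **The isolated pair.** Our upper bound applies to it, but our lower bound needs a drive. Simulations of the three-dimensional model in [5,6] show synchronization from about $G=0.5$. We have not determined the exact global threshold without drive, nor calibrated $G$ against the circuit setting $G_E$ of [2].
- **Inputs of limited size.** The drive constructed here may be large and rapid. Finding the threshold as a function of the allowed amplitude would connect the two problems, and would give a prediction that could be tested on the analog circuits.
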